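\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[A short Lagrangian proof of a singular limit]{A short Lagrangian proof of the singular limit for conservation laws with nonlocality in density and velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ben-Porat's Oleinik inequality and singular limit \cite{BP} for a conservation law with nonlocality in density and velocity, with the same hypotheses and the same constant. The equation is rewritten as an ordinary differential equation in $L^\infty(\R)$ for the logarithm of the Jacobian of the flow. One identity shows that this ODE is well posed and also computes the time derivative of the nonlocal term. The Oleinik inequality then follows directly for bounded data, without smooth approximation, a stability theorem or a space-time variation bound.
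\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main objective}
Let $V_1,V_2:\R\to\R$ be given, let $\eta\geq0$ have integral one, and put $\eta_\eps=\eps^{-1}\eta(\cdot/\eps)$. We are concerned with the traffic model of \cite{FGKP1},
\begin{equation}\label{nonlocal}
\partial_tu_\eps+\partial_x\big(V_1(W_\eps)u_\eps\big)=0,\qquad W_\eps\coloneqq V_2(u_\eps)\ast\eta_\eps,\qquad u_\eps(0,\cdot)=u^0,
\end{equation}
posed on $(0,\infty)\times\R$. The \textbf{singular limit} problem asks whether $u_\eps$ converges, as $\eps\to0$, to the entropy solution \cite{Kr} of
\begin{equation}\label{local}
\partial_tu+\partial_xA(u)=0,\qquad A(r)\coloneqq rV_1(V_2(r)),\qquad u(0,\cdot)=u^0.
\end{equation}
Ben-Porat \cite{BP} proved that it does, for the exponential kernel and bounded data, by means of a one-sided Lipschitz bound on $W_\eps$. Our objective is a simpler proof of this result, including the well-posedness on which its statement rests.

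\subsection{Background}
When the density itself is averaged ($V_2=\mathrm{Id}$), the limit for data of bounded variation was studied in \cite{BS,CCDKP,CCMS}. Coclite et al.\ \cite{Ol24} reached bounded data by proving a nonlocal \textbf{Oleinik inequality}, which they obtained from a Riccati inequality for the extremal slope of $W_\eps$. Still for averages of the density, bounded data have since been treated by compensated compactness \cite{CDH} and by viscosity solutions \cite{KP26}. The case $V_1=\mathrm{Id}$ was studied in \cite{FGKP2}.

The closest work is \cite{BP}, which extends the method of \cite{Ol24} to \eqref{nonlocal}. Both papers derive a PDE for $\partial_xW_\eps$ and evaluate it at an extremum. This requires smooth solutions, and therefore a stability theorem to return to bounded data. For nonlinear $V_2$ that step is expensive, because weak convergence does not pass through $V_2$.

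We work along characteristics throughout. They are the usual tool for the well-posedness of nonlocal conservation laws \cite{KP17,FGKP1,ACCGK}, and the uniqueness proof in \cite{BP} already compares flows and their Jacobians. Viewing a nonlocal PDE as an ODE for its flow in a Banach space is a classical idea from fluid mechanics; see \cite{EM}, and \cite{HR} for an equation with an exponential kernel. A different traffic model, in which the average is taken in the Lagrangian variable, is analyzed in \cite{CKR}.

\subsection{Main Results}
Put $m\coloneqq\esssup u^0$ and $I\coloneqq[V_2(m),V_2(0)]$. We leave aside the trivial case $u^0=0$. When $V_2$ is strictly decreasing on $[0,m]$, we define $h:I\to[0,\infty)$ by
\[
h(V_2(r))=-rV_2'(r),\qquad 0\leq r\leq m.
\]

\begin{thm}[{\cite[Theorem 1.1]{BP}}]\label{main}
Let $\alpha,\beta,\gamma>0$, and assume the following.
\begin{itemize}
\item[1.] $0\leq u^0\in L^\infty(\R)$, $\eta(x)=\mathbf 1_{(-\infty,0]}(x)e^x$ and $V_1,V_2\in W^{3,\infty}_{\mathrm{loc}}(\R)$.
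\item[2.] $V_2'\leq-\beta$ on $[0,m]$.
\item[3.] $h$ is concave and $h'\leq-\gamma$ on $I$.
\item[4.] $V_1'\geq\alpha$ and $V_1''\geq0$ on $I$, and $\kappa\coloneqq\alpha\gamma-D>0$, where $D\coloneqq\sup_IV_1''h$.
\end{itemize}
Then \eqref{nonlocal} has exactly one weak solution $u_\eps$ for each $\eps>0$, and:
\begin{enumerate}
\item For every $t>0$ and every $x>y$,
\begin{equation}\label{oleinik}
\frac{W_\eps(t,x)-W_\eps(t,y)}{x-y}\leq\frac1{\kappa t}.
\end{equation}
\item As $\eps\to0$, $u_\eps$ converges in $L^1_{\mathrm{loc}}([0,\infty)\times\R)$ to the entropy solution of \eqref{local}.
\end{enumerate}
\end{thm}

The proof compares with that of \cite{BP} as follows.
\begin{itemize}
\item[1.] We keep the Riccati strategy of \cite{Ol24}. The two ways in which assumption 3 enters, a tangent line bound and a mean value bound for $h$, are taken from \cite{BP}.
\item[2.] The new ingredient is the identity \eqref{key}. It reduces well-posedness to the Picard--Lindel\"of theorem. This replaces the $\mathrm{BV}$ theory, the construction by approximation and the separate uniqueness argument.
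\item[3.] Divided by a time step, the same identity shows that $\partial_xW_\eps$, read along the flow, is differentiable in time in the $L^\infty$ norm, however rough $u^0$ is. So we need no propagation of regularity, decay at infinity, attained maximum or stability theorem.
\item[4.] Compactness is proved at each fixed time, so $\partial_tW_\eps$ is never estimated uniformly in $\eps$.
\end{itemize}

Working along characteristics also shortens the proof of the second result of \cite{BP}, on smooth solutions and general kernels. It removes the hypotheses $\partial_xu^0\in\mathrm{BV}(\R)$ and $\eta\in\mathrm{Lip}(\R_-)$, as anticipated in \cite[Remark 3.2]{BP}. This result is not used for Theorem~\ref{main}.

\begin{thm}[{cf.\ \cite[Theorem 1.2]{BP}}]\label{classical}
Let $0\leq u^0\in W^{2,\infty}(\R)$ and $K\coloneqq[\inf u^0,\sup u^0]$. Assume the following.
\begin{itemize}
\item[i.] $\eta$ is bounded, nondecreasing on $(-\infty,0)$ and zero on $(0,\infty)$, and $\int|x|\eta(x)\dd x<\infty$.
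\item[ii.] $V_1,V_2\in W^{3,\infty}_{\mathrm{loc}}(\R)$, $V_2$ is decreasing and bi-Lipschitz on $K$, and $V_1'\geq0$ on $V_2(K)$.
\end{itemize}
Let $u\in L^\infty((0,T);W^{2,\infty}(\R))$ solve \eqref{local}, and let $u_\eps$ be weak solutions of \eqref{nonlocal} with values in $K$. Then $\sup_{0\leq t\leq T}\|(u_\eps-u)(t,\cdot)\|_\infty=O(\eps)$.
\end{thm}

The condition that $u_\eps$ take values in $K$ is the maximum principle of \cite{FGKP1}, which \cite{BP} uses for this theorem as well.

\section{Preliminaries}
A \textbf{weak solution} is bounded on each strip $(0,T)\times\R$ and satisfies the equation and the initial condition in the sense of distributions. We always take its representative that is weakly-$\ast$ continuous in time. We quote two classical results.

\begin{thm}[Linear transport; see {\cite[\S2]{AC}}]\label{transport}
Let $v\in L^\infty((0,T);W^{1,\infty}(\R))$, and let $X$ be its flow: $\partial_tX=v(t,X)$, $X(0,a)=a$. Then $X(t,\cdot)$ is a bi-Lipschitz bijection of $\R$, with
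\[
\partial_aX=e^{\ell},\qquad \ell(t,a)=\int_0^t(\partial_xv)(s,X(s,a))\dd s .
\]
The problem $\partial_tf+\partial_x(vf)=0$, $f(0,\cdot)=u^0\in L^\infty(\R)$, has exactly one bounded weak solution, given by $f(t,X(t,a))=u^0(a)e^{-\ell(t,a)}$.
\end{thm}

Indeed, the bi-Lipschitz change of variables $x=X(t,a)$ turns the weak formulation into $\partial_t\big(f(t,X)\partial_aX\big)=0$.

\begin{thm}[Oleinik \cite{Ol57}; see also {\cite[\S3.4.3]{Ev}}]\label{criterion}
Let $A\in C^2(\R)$ satisfy $A''<0$ on $[0,m]$, and let $u$ be a weak solution of \eqref{local} with values in $[0,m]$. If there is a constant $C$ such that $u(t,x)-u(t,y)\geq-C(x-y)/t$ for a.e.\ $t>0$ and a.e.\ $x>y$, then $u$ is the unique entropy solution.
\end{thm}

We identify a Lipschitz curve $z:[0,T]\to L^\infty(\R)$ with a measurable function $z(t,a)$ that is Lipschitz in $t$ for a.e.\ $a$, and we write $\dot z=\partial_tz$. The next lemma takes the place of evaluation at a maximum point.

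\begin{lem}\label{sup}
Let $z:[0,T]\to L^\infty(\R)$ be Lipschitz and put $M(t)\coloneqq\esssup z(t,\cdot)$. Suppose that $\dot z\leq C(M-z)+b(t)$ a.e., with $C$ constant and $b\in L^\infty(0,T)$. Then $M$ is Lipschitz and $M'\leq b$ a.e.
\end{lem}
\begin{proof}
We have $|M(t)-M(s)|\leq\|z(t)-z(s)\|_\infty$. Integrating $\partial_t(e^{Ct}z)\leq e^{Ct}(CM+b)$ and taking the essential supremum in $a$ gives
\[
e^{Ct}M(t)-e^{Cs}M(s)\leq\int_s^te^{C\tau}(CM+b)(\tau)\dd\tau\qquad(s<t).
\]
Hence $M'+CM\leq CM+b$ a.e.
\end{proof}

For the rest of this section $\eta$ is the exponential kernel and $\eps=1$. The latter is no restriction. The function $u_\eps(\eps t,\eps x)$ solves \eqref{nonlocal} with parameter $1$, datum $u^0(\eps\,\cdot)$ and nonlocal term $W_\eps(\eps t,\eps x)$, and this rescaling preserves both $m$ and \eqref{oleinik}.

Given $\ell\in L^\infty(\R)$, let $X$ be any primitive of $e^\ell$. In the variable $a=X^{-1}(x)$, convolution with $\eta$ becomes the operator
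\[
P_\ell f(a)\coloneqq\big((f\circ X^{-1})\ast\eta\big)(X(a))=\int_a^\infty e^{X(a)-X(b)}f(b)X'(b)\dd b .
\]
It does not depend on the choice of primitive. It is linear, preserves order and fixes constants, so it has norm one on $L^\infty(\R)$. To each $\ell$ we associate the bounded functions
\begin{equation}\label{defs}
\rho\coloneqq u^0e^{-\ell},\qquad U\coloneqq V_2(\rho),\qquad w\coloneqq P_\ell U,\qquad q\coloneqq w-U=e^{-\ell}\partial_aw .
\end{equation}
The last equality is obtained by differentiating the integral.

\begin{lem}\label{identities}
For every $\phi\in W^{1,\infty}(\R)$,
\begin{equation}\label{inverse}
P_\ell\big(\phi-e^{-\ell}\partial_a\phi\big)=\phi .
\end{equation}
If $\tilde U,\tilde w,\tilde q$ are associated with a second function $\tilde\ell\in L^\infty(\R)$, then
\begin{equation}\label{key}
\tilde w-w=P_\ell\Big(\tilde U-U-\big(e^{\tilde\ell-\ell}-1\big)\tilde q\Big).
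\end{equation}
\end{lem}
\begin{proof}
The integrand on the left of \eqref{inverse} is $-\partial_b\big(e^{X(a)-X(b)}\phi(b)\big)$, which proves \eqref{inverse}. For \eqref{key}, take $\phi=\tilde w-w$. By \eqref{defs}, $\phi-e^{-\ell}\partial_a\phi=\tilde U+\tilde q-e^{\tilde\ell-\ell}\tilde q-U$.
\end{proof}

\begin{thm}[Lagrangian formulation]\label{wp}
Let assumption 1 of Theorem \ref{main} hold, with $V_2'\leq0$ on $[0,m]$ and $V_1'\geq0$ on $I$. Then the ODE
\begin{equation}\label{ode}
\dot\ell=V_1'(w)\,q,\qquad\ell(0)=0,
\end{equation}
has exactly one solution $\ell\in C^1([0,\infty);L^\infty(\R))$, and $0\leq\rho\leq m$ along it. Problem \eqref{nonlocal} with $\eps=1$ has exactly one weak solution $u_1$. If $X$ is the flow of $V_1(W_1)$, then for every $t\geq0$ and a.e.\ $a$,
\[
\partial_aX=e^\ell,\qquad u_1(t,X)=\rho,\qquad W_1(t,X)=w,\qquad(\partial_xW_1)(t,X)=q .
\]
\end{thm}

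The short proof is in the appendix.

\section{Proof of Theorem \ref{classical}}
Here $C$ denotes constants independent of $\eps$. If $K$ is a point there is nothing to prove, so we assume it is not. Put
\[
Z\coloneqq V_2(u),\qquad E\coloneqq V_2(u_\eps)-Z,\qquad N(t)\coloneqq\|E(t,\cdot)\|_\infty .
\]
By assumption i, $\eta_\eps'=\lambda(\mu-\delta_0)$ in distributions, where $\lambda=\eta(0^-)/\eps$ and $\mu$ is a probability measure. Hence $W_\eps$ is Lipschitz in $x$, and
\begin{equation}\label{sign}
\operatorname{sgn}(E)\,\partial_x(E\ast\eta_\eps)\leq\lambda(N-|E|).
\end{equation}
Let $c_\eps\coloneqq-u_\eps V_2'(u_\eps)V_1'(W_\eps)\in[0,C]$ and $c\coloneqq-uV_2'(u)V_1'(Z)$. By Theorem \ref{transport}, the derivative of $V_2(u_\eps)$ along the flow $X$ of $V_1(W_\eps)$ is $c_\eps\partial_xW_\eps$. The function $Z$ is $C^1$ and satisfies $\partial_tZ+V_1(Z)\partial_xZ=c\,\partial_xZ$. So, along $X$,
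\[
\dot E=c_\eps\partial_x(E\ast\eta_\eps)+c_\eps\big(\partial_xZ\ast\eta_\eps-\partial_xZ\big)+\big(c_\eps-c+V_1(Z)-V_1(W_\eps)\big)\partial_xZ .
\]
Since $Z$ and $\partial_xZ$ are Lipschitz in $x$ and $\eta$ has a first moment, convolution with $\eta_\eps$ changes them by at most $C\eps$. In particular $|W_\eps-Z|\leq N+C\eps$. Also $|u_\eps-u|\leq CN$, because $V_2$ is bi-Lipschitz. The last two terms are therefore bounded by $C(N+\eps)$, and by \eqref{sign} the function $z=|E(t,X)|$ satisfies
\[
\dot z\leq C\lambda(N-z)+C(N+\eps).
\]
Lemma \ref{sup} gives $N'\leq C(N+\eps)$. As $N(0)=0$, Gr\"onwall's inequality finishes the proof. \qed

\section{Proof of Theorem \ref{main}}
Existence, uniqueness and the bounds $0\leq u_\eps\leq m$ follow from Theorem \ref{wp} by rescaling. In particular $U$, $w$ and $W_\eps$ take values in $I$. We set
\[
g\coloneqq V_1'h\in C^1(I).
\]

\begin{lem}\label{evolution}
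Along the solution of \eqref{ode}, the curves $U$ and $w$ are differentiable in $L^\infty(\R)$, with bounded derivatives
\begin{equation}\label{dots}
\dot U=V_1'(w)h(U)\,q,\qquad\dot w=P_\ell\big(\dot U-V_1'(w)q^2\big).
\end{equation}
\end{lem}
\begin{proof}
The chain rule gives $\dot U=-\rho V_2'(\rho)\dot\ell=h(U)\dot\ell$. Next apply \eqref{key} with $\ell=\ell(t)$ and $\tilde\ell=\ell(t+s)$. It shows that $\tilde w\to w$, hence $\tilde q\to q$, in $L^\infty$ as $s\to0$. Since the operator $P_\ell$ does not depend on $s$, dividing \eqref{key} by $s$ gives $\dot w=P_\ell(\dot U-\dot\ell q)$. Now insert \eqref{ode}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}. 1. The Oleinik inequality.}
We take $\eps=1$ and put
\[
M(t)\coloneqq\esssup q(t,\cdot)=\esssup\partial_xW_1(t,\cdot).
\]
Since $W_1$ is bounded, $M\geq0$. We estimate the two terms of $\dot q=\dot w-\dot U$.

Concavity of $h$ gives $0\leq h(U)\leq h(w)-h'(w)q$. Using $q\leq M$ and $0\leq V_1''h\leq D$, we get
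\begin{equation}\label{upper}
\begin{aligned}
\dot U\leq MV_1'(w)h(U)&\leq M\big(g(w)-g'(w)q\big)+MV_1''(w)h(w)\,q\\
&\leq M\big(g(w)-g'(w)q\big)+DM^2 .
\end{aligned}
\end{equation}
By \eqref{inverse} with $\phi=g(w)$, the operator $P_\ell$ sends $g(w)-g'(w)q$ to $g(w)$. Hence
\begin{equation}\label{wdot}
\dot w\leq P_\ell\dot U\leq Mg(w)+DM^2 .
\end{equation}
On the other hand, $h'\leq-\gamma$ and $q=w-U$ give $(h(U)-h(w))q\geq\gamma q^2$, whatever the sign of $q$. Therefore
\begin{equation}\label{Udot}
\dot U\geq g(w)q+\alpha\gamma q^2 .
\end{equation}
Subtracting \eqref{Udot} from \eqref{wdot}, we obtain
\[
\dot q\leq\big(g(w)+\alpha\gamma(M+q)\big)(M-q)-\kappa M^2\leq C(M-q)-\kappa M^2,
\]
where $C=\max_Ig+2\alpha\gamma|I|$. Lemma \ref{sup} now gives $M'\leq-\kappa M^2$ a.e. In particular $M$ is nonincreasing. If $M(t)>0$, then $(1/M)'\geq\kappa$ a.e.\ on $(0,t)$. Thus $M(t)\leq1/(\kappa t)$ for every $t>0$, which is \eqref{oleinik}.

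\medskip
\noindent\textbf{2. The singular limit.}
Take any sequence $\eps\to0$. The densities $u_\eps$ and the fluxes $V_1(W_\eps)u_\eps$ are uniformly bounded. So for each $\varphi\in C_c^1(\R)$ the functions $t\mapsto\int u_\eps(t,x)\varphi(x)\dd x$ are uniformly bounded and uniformly Lipschitz. By the Arzel\`a--Ascoli theorem and a diagonal argument, we may pass to a subsequence such that $u_\eps(t,\cdot)$ has a weak-$\ast$ limit $u(t,\cdot)$ for every $t\geq0$.

We claim that the convergence is strong. Fix $t>0$. By \eqref{oleinik}, $|\partial_xW_\eps|\leq\frac2{\kappa t}-\partial_xW_\eps$, so
\[
\int_{-R}^R|\partial_xW_\eps(t,x)|\dd x\leq\frac{4R}{\kappa t}+|I|\qquad(R>0).
\]
Hence $\eps\partial_xW_\eps(t,\cdot)\to0$ in $L^1_{\mathrm{loc}}(\R)$, and $W_\eps(t,\cdot)$ is precompact there by Helly's theorem. Since
\[
u_\eps=V_2^{-1}\big(W_\eps-\eps\partial_xW_\eps\big)
\]
and $V_2^{-1}$ is Lipschitz on $I$, the sequence $u_\eps(t,\cdot)$ is precompact as well. Its only possible limit point is $u(t,\cdot)$. Therefore $u_\eps\to u$ and $W_\eps\to V_2(u)$ in $L^1_{\mathrm{loc}}(\R)$ for every $t>0$, and in $L^1_{\mathrm{loc}}([0,\infty)\times\R)$ by dominated convergence.

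We can now pass to the limit in the weak formulation of \eqref{nonlocal} and in \eqref{oleinik}. Thus $u$ is a weak solution of \eqref{local} with values in $[0,m]$, and, as $V_2'\leq-\beta$,
\[
u(t,x)-u(t,y)\geq-\frac{x-y}{\beta\kappa t}\qquad\text{for $t>0$ and a.e.\ }x>y .
\]
Finally, $A'=(V_1-g)\circ V_2$ and $g'=V_1''h+V_1'h'\leq-\kappa$, so $A''\leq-(\alpha+\kappa)\beta<0$ on $[0,m]$. By Theorem \ref{criterion}, $u$ is the entropy solution. The limit does not depend on the sequence, so the whole family converges. \qed

\begin{rem}
In \eqref{wdot} we dropped the term $-V_1'(w)q^2$. If it is instead added to the first line of \eqref{upper}, the proof works with $D$ replaced by
\[
D_*\coloneqq\sup\big\{V_1''(\xi)h(\xi)s-V_1'(\xi)s^2:\ \xi\in I,\ s\leq1\big\}
\]
and with no sign condition on $V_1''$. The choice $s=1$ gives $V_1'-g'\geq\alpha\gamma-D_*$, so $A''<0$ still holds when $D_*<\alpha\gamma$. Under assumption 4, $D_*\leq D$. For the example $V_1(\xi)=\xi^2$, $V_2(r)=e^{-r}$ of \cite{BP}, with $m<1$, one has $\alpha\gamma=2(1-m)e^{-m}$ and $D_*=\frac12m^2e^{-m}$. The admissible range thus grows from $m<\frac12$ to $m<2\sqrt2-2$.
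\end{rem}

\appendix
\section{Proof of Theorem \ref{wp}}
\noindent\textbf{1. The ODE.}
As $\ell$ ranges over a bounded subset of $L^\infty(\R)$, the functions in \eqref{defs} stay bounded and $U$ depends on $\ell$ in a Lipschitz way. By \eqref{key}, so does $w$, and hence so does $V_1'(w)q$. Thus \eqref{ode} has at most one solution on any time interval.

To construct a global solution, replace $V_2(\rho)$ by $V_2(\min\{\rho,m\})$ in \eqref{defs}. Identity \eqref{key} and the Lipschitz property persist. Now $U$ and $w$ take values in $I$ for every $\ell$, so the right-hand side of \eqref{ode} is globally bounded. The Picard--Lindel\"of theorem in the Banach space $L^\infty(\R)$ gives a $C^1$ solution on $[0,\infty)$. Wherever $\rho>m$ we have $U=\min I\leq w$, and so
\[
\dot\rho=-\rho V_1'(w)q\leq0 .
\]
For a.e.\ $a$, the function $\rho(\cdot,a)$ is locally Lipschitz and starts in $[0,m]$. It therefore never exceeds $m$. So the truncation is inactive, and $\ell$ solves \eqref{ode}.

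\medskip
\noindent\textbf{2. Existence.}
Define
\begin{equation}\label{flow}
X(t,a)\coloneqq a+\int_0^tV_1(w(s,a))\dd s .
\end{equation}
Since $\partial_aV_1(w)=V_1'(w)qe^\ell=\partial_te^\ell$, we have $\partial_aX=e^\ell$. We may therefore define $u_1$ by $u_1(t,X)=\rho$. By the definition of $P_\ell$, the function $W_1=V_2(u_1)\ast\eta$ satisfies $W_1(t,X)=w$, and then $(\partial_xW_1)(t,X)=q$. By \eqref{flow}, $X$ is the flow of $V_1(W_1)$. Theorem \ref{transport} shows that $u_1$ is a weak solution of \eqref{nonlocal}.

\medskip
\noindent\textbf{3. Uniqueness.}
Let $u_1$ be any bounded weak solution on $(0,T)\times\R$. The velocity $v=V_1(W_1)$ is bounded, and so is $\partial_xv=V_1'(W_1)(W_1-V_2(u_1))$. Let $X$ and $\ell$ be given by Theorem \ref{transport}. In the notation \eqref{defs}, that theorem says that $u_1(t,X)=\rho$. Hence $W_1(t,X)=w$ and
\[
\ell(t)=\int_0^tV_1'(w)\,q\dd s .
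\]
The curve $\ell$ is Lipschitz in $L^\infty(\R)$, so the integrand is continuous in $L^\infty(\R)$ by Step 1. Thus $\ell$ is the solution of \eqref{ode}. This determines $\rho$ and $w$, then $X$ through \eqref{flow}, and finally $u_1$. \qed

\end{document}
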